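\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\title{Local H\"older Continuity of the Densities of Solutions of SDEs: a Short Proof by It\^o's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hayashi, Kohatsu-Higa and Y\^uki \cite{HKY} on the local H\"older continuity of the density of a one dimensional diffusion. It\^o's formula yields an explicit expression for the localized density. We estimate this expression twice, first in $L^p$ and then in the H\"older norm. The argument needs only a locally bounded drift and a nonvanishing $C^1$ diffusion coefficient on an interval, and it gives every exponent below one.
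\end{abstract}

Key words: It\^o's formula, heat kernel, non-smooth drift, local density.

2020 Mathematics Subject Classification: Primary 60H10, Secondary 35K08.

\section{Introduction}

When the coefficients of a stochastic differential equation (SDE) are irregular, its solution need not be differentiable in the Malliavin sense, and the classical probabilistic route to the regularity of its density is closed. If the coefficients are controlled only near a point, one must also deal with the excursions of the solution away from that point.

This note concerns weak solutions of the scalar equation $dX_t=\sigma(X_t)dB_t+b(X_t)dt$. Suppose that, near a point, $\sigma$ is smooth and elliptic and $b/\sigma$ is $\alpha$-H\"older continuous. Hayashi, Kohatsu-Higa and Y\^uki \cite[Theorem 2]{HKY} proved that $X_t$ then has a $\gamma$-H\"older continuous density near that point for every $\gamma<\alpha$. Our purpose is to give a simpler proof of their theorem. The same proof covers $\sigma\in C^1$, locally bounded $b$ and all $\gamma<1$.

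The proof in \cite{HKY} bounds a localized characteristic function by means of stopping times, Girsanov's theorem and Malliavin integration by parts. The most elementary proof known to us is that of Ellinger \cite[Corollary 2]{E}, who works with strong solutions, allows piecewise H\"older drifts and develops the method of Fournier and Printems \cite{FP}. After a Lamperti transform, he compares the solution with one Euler step, controls the localization error through several exit and entrance times, expands the cutoff function, chooses the step size as a function of the frequency and inverts the Fourier transform. Romito \cite{R} also combines an Euler step with stopping times, and obtains local Besov estimates.

Under global assumptions, a bounded drift is known to be enough. Ba\~nos and Kr\"uhner \cite{BK} obtain every exponent $\gamma<1$ in this case, by inserting their earlier sharp density bounds into an identity that comes from It\^o's formula. For Brownian motion with a random drift, Makhlouf \cite[Theorem 3.1]{M} represents the density through the heat kernel. Taguchi and Tanaka \cite{TT} extend this representation and deduce H\"older continuity from it with the help of Girsanov's theorem and Gaussian bounds.

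On the analytic side, Bogachev, Krylov and R\"ockner \cite{BKR} derive local regularity of measures solving Fokker--Planck equations, with much rougher drifts, from the $L^p$ theory of parabolic operators. In view of these works, we claim no novelty for the fact that the H\"older assumption on the drift can be dropped. Our contribution is the short, self-contained proof.

Our method is to put a cutoff function inside It\^o's formula. This gives a local version of Makhlouf's representation (Lemma \ref{lem:rep}), in which the errors due to the cutoff have the same form as the drift term. Minkowski's inequality turns the representation into an $L^p$ bound. H\"older's inequality, applied to the same representation with a smaller cutoff, turns that bound into H\"older continuity. There are no stopping times, approximating processes, changes of measure or Fourier transforms.

The change of variable is Lamperti's, as in \cite{BK,E}. The second estimate is modelled on the global arguments of \cite{BK,TT}; see also the discussion of the Fokker--Planck equation in \cite{R}. Gaining integrability along nested cutoffs is a standard device for parabolic equations, used for instance in \cite{BKR}. No result of these papers is needed below.

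\section{Preliminaries and Notation}

We write $B_\varepsilon(y_0):=(y_0-\varepsilon,y_0+\varepsilon)$, and $\|\cdot\|_p$ for the norm of $L^p(\R,dx)$. For an open interval $I$, the class $C_c^\infty(I)$ consists of the smooth functions on $\R$ whose support is a compact subset of $I$. The heat kernel is
\[
g_r(x):=(2\pi r)^{-1/2}e^{-x^2/(2r)},\qquad r>0,\ x\in\R,
\]
and $g_r^{(j)}$ is its $j$-th derivative in $x$, with $g_r^{(0)}=g_r$.

\begin{definition}
A real random variable $\xi$ has the density $\pi$ on an interval $K$ if $E[h(\xi)]=\int_K h(x)\pi(x)\,dx$ for all bounded Borel functions $h$ that vanish outside $K$.
\end{definition}

\section{Preparatory Lemma}

All the estimates in the proof come from the scaling of the heat kernel.

\begin{lem}\label{lem:heat}
Let $j\ge0$ be an integer, $1\le p<\infty$ and $0<\gamma<1$. There is a constant $C$ such that, for all $r>0$ and $y,z\in\R$,
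\begin{align}
\|g_r^{(j)}\|_p&\le C\,r^{-(j+1-1/p)/2},\label{heat1}\\
\|g_r^{(j)}(\cdot-y)-g_r^{(j)}(\cdot-z)\|_p&\le C\,|y-z|^\gamma\,r^{-(j+1+\gamma-1/p)/2}.\label{heat2}
\end{align}
\end{lem}

\begin{proof}
The identity $g_r^{(j)}(x)=r^{-(j+1)/2}g_1^{(j)}(x/\sqrt r)$ gives \eqref{heat1}. The left side of \eqref{heat2} is at most $2\|g_r^{(j)}\|_p$, and also at most $|y-z|\,\|g_r^{(j+1)}\|_p$. Multiply the first bound to the power $1-\gamma$ by the second to the power $\gamma$, and apply \eqref{heat1}.
\end{proof}

\section{Main result}

Let $\sigma,b:\R\to\R$ be Borel functions, $x_0\in\R$ and $T>0$. Let $X$ be any weak solution of
\begin{equation}\label{SDE}
X_t=x_0+\int_0^t\sigma(X_s)\,dB_s+\int_0^tb(X_s)\,ds,\qquad 0\le t\le T.
\end{equation}
Thus $B$ is a Brownian motion on some filtered probability space, $X$ is continuous and adapted, and $\int_0^T(\sigma^2+|b|)(X_s)\,ds<\infty$ almost surely. Uniqueness is not assumed.

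\subsection{Assumptions}

The hypotheses of \cite{HKY} are the following, for some $y_0\in\R$, $\varepsilon>0$ and $\alpha\in(0,1)$.
\begin{itemize}
\item[$(H1)$] On $B_{6\varepsilon}(y_0)$, both coefficients are bounded and $|\sigma|$ is bounded away from zero.
\item[$(H2)$] On $B_{6\varepsilon}(y_0)$, $\sigma$ is smooth with bounded derivatives of all orders.
\item[$(H3)$] On $B_{6\varepsilon}(y_0)$, the ratio $b/\sigma$ is $\alpha$-H\"older continuous.
\end{itemize}
We use only a weaker condition on an open interval $I$.
\begin{itemize}
\item[$(H)$] On $I$, $\sigma$ is continuously differentiable and has no zero, and $b$ is bounded on each compact subset of $I$.
\end{itemize}

\begin{theorem}\label{main}
Assume $(H)$, and let $K\subset I$ be a compact interval. For every $x_0\in\R$, $0<t\le T$ and $0<\gamma<1$, the random variable $X_t$ has a $\gamma$-H\"older continuous density on $K$.
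\end{theorem}

Conditions $(H1)$ and $(H2)$ imply $(H)$ with $I=B_{6\varepsilon}(y_0)$. The choice $K=\overline{B_\varepsilon(y_0)}$ therefore gives the main theorem of \cite{HKY}.

\begin{cor}[Hayashi, Kohatsu-Higa and Y\^uki]
Under $(H1)$, $(H2)$ and $(H3)$, $X_t$ has a $\gamma$-H\"older continuous density on $B_\varepsilon(y_0)$ whenever $x_0\in\R$, $0<t\le T$ and $0<\gamma<\alpha$.
\end{cor}

\section{Estimate of the density}

\subsection{Change of variable and localization}

Fix $y_0\in I$ and put
\[
F(x):=\int_{y_0}^x\frac{dz}{\sigma(z)}\quad(x\in I),\qquad F(x):=0\quad(x\notin I),\qquad Y_s:=F(X_s).
\]
By $(H)$, $F$ is a $C^2$ diffeomorphism of $I$ onto $F(I)$. Its values outside $I$ play no role, and It\^o's formula will be applied only to $X$. For $\phi\in C_c^\infty(I)$, define
\[
a_0^\phi:=\tfrac12\sigma^2\phi''+b\phi',\qquad
a_1^\phi:=\sigma\phi'+\Big(\frac b\sigma-\frac{\sigma'}2\Big)\phi
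\]
on $I$, and let both functions be zero elsewhere. They are bounded and vanish outside $\supp\phi$.

\begin{lem}\label{lem:rep}
Let $0\le\phi\in C_c^\infty(I)$ and $0<t\le T$. The finite measure $A\mapsto E[\phi(X_t)1_A(Y_t)]$ on $\R$ has the density
\begin{equation}\label{rep}
\rho_t^\phi(y):=\phi(x_0)g_t(Y_0-y)+\sum_{j=0}^1\int_0^tE\big[a_j^\phi(X_s)\,g_{t-s}^{(j)}(Y_s-y)\big]ds,
\end{equation}
where the integrals converge absolutely for almost every $y$.
\end{lem}

\begin{proof}
Let $f\in C_c^\infty(\R)$. Put $v(s,\cdot):=g_{t-s}*f$ for $s<t$ and $v(t,\cdot):=f$. Then $v$ is smooth on $[0,t]\times\R$ with bounded derivatives, and $\partial_sv+\frac12v''=0$, where primes denote derivatives in space. The function
\[
u(s,x):=\phi(x)\,v(s,F(x))
\]
is $C^{1,2}$ on $[0,t]\times I$ and vanishes for $x\notin\supp\phi$, so it is $C^{1,2}$ on $[0,t]\times\R$. Since $F'=1/\sigma$ and $F''=-\sigma'/\sigma^2$ on $I$, the chain rule gives
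\[
\partial_su+\tfrac12\sigma^2u''+bu'=a_0^\phi(x)\,v(s,F(x))+a_1^\phi(x)\,v'(s,F(x)).
\]
Apply It\^o's formula to $u(s,X_s)$. The stochastic integral has mean zero because $\sigma u'$ is bounded, and hence
\[
E[\phi(X_t)f(Y_t)]=\phi(x_0)v(0,Y_0)+\sum_{j=0}^1\int_0^tE\big[a_j^\phi(X_s)\,v^{(j)}(s,Y_s)\big]ds.
\]
Here $v^{(j)}(s,Y_s)=\int g_{t-s}^{(j)}(Y_s-y)f(y)\,dy$ for $s<t$. By \eqref{heat1}, $\int_0^t\|g_r^{(j)}\|_1\,dr<\infty$ for $j=0,1$. Fubini's theorem now shows that \eqref{rep} converges absolutely almost everywhere, that $\rho_t^\phi\in L^1(\R)$, and that $E[\phi(X_t)f(Y_t)]=\int f\rho_t^\phi\,dy$. Since $f\in C_c^\infty(\R)$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $q$ with $1<q<1/\gamma$, and let $1/p+1/q=1$. Choose nonnegative $\phi,\psi\in C_c^\infty(I)$ with $\phi=1$ on $K$ and $\psi=1$ on $\supp\phi$. Below, $j\in\{0,1\}$, and the constants $C$ do not depend on $s$, $y$, $z$ or the function $k$.

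\smallskip
\emph{Step 1: an $L^p$ bound.}
Apply Minkowski's integral inequality to \eqref{rep}, with $\psi$ in place of $\phi$. By \eqref{heat1}, for $0<s\le T$,
\[
\|\rho_s^\psi\|_p\le Cs^{-1/(2q)}+C\sum_{j=0}^1\int_0^sr^{-(j+1/q)/2}\,dr\le Cs^{-1/2}.
\]
The integrals are finite because $q>1$. Since $|a_j^\phi|\le C\psi$, Lemma \ref{lem:rep} and H\"older's inequality give, for every Borel function $k\in L^q(\R)$,
\begin{equation}\label{key}
E\big|a_j^\phi(X_s)\,k(Y_s)\big|\le C\int_\R|k|\,\rho_s^\psi\,dy\le Cs^{-1/2}\|k\|_q.
\end{equation}

\emph{Step 2: the H\"older bound.}
Take $k=g_{t-s}^{(j)}(\cdot-y)$ in \eqref{key}. By \eqref{heat1}, the right side is at most $Cs^{-1/2}(t-s)^{-(j+1-1/q)/2}$, which is integrable over $(0,t)$. So \eqref{rep} converges absolutely for every $y$, and $\rho_t^\phi$ is bounded.

Next take $k=g_{t-s}^{(j)}(\cdot-y)-g_{t-s}^{(j)}(\cdot-z)$. The first term of \eqref{rep} is bounded and Lipschitz continuous in $y$, so \eqref{key} and \eqref{heat2} yield
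\[
|\rho_t^\phi(y)-\rho_t^\phi(z)|\le C|y-z|^\gamma\Big(1+\sum_{j=0}^1\int_0^ts^{-1/2}(t-s)^{-(j+1+\gamma-1/q)/2}\,ds\Big).
\]
These integrals are finite because $\gamma<1/q$. Thus $\rho_t^\phi$ is $\gamma$-H\"older continuous on $\R$.

\smallskip
\emph{Step 3: return to $X_t$.}
Let $h$ be a bounded Borel function that vanishes outside $K$. Put $f:=h\circ(F|_I)^{-1}$ on $F(I)$ and $f:=0$ elsewhere. Then $h=\phi\cdot(f\circ F)$ on $\R$. By Lemma \ref{lem:rep} and the substitution $y=F(x)$,
\[
E[h(X_t)]=\int_\R f(y)\rho_t^\phi(y)\,dy=\int_Kh(x)\,\frac{\rho_t^\phi(F(x))}{|\sigma(x)|}\,dx.
\]
Both $F$ and $1/|\sigma|$ are Lipschitz continuous on $K$. The density $(\rho_t^\phi\circ F)/|\sigma|$ is therefore $\gamma$-H\"older continuous on $K$.
\end{proof}

\begin{remark}
One cannot simply take $p=\infty$ in Step 1, because $\|g_r'\|_\infty=c/r$ just fails to be integrable at $r=0$. This is the reason for using \eqref{rep} twice.
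\end{remark}

\begin{remark}
The drift enters the estimates only through the bound $|a_j^\phi(X_s)|\le C1_{\supp\phi}(X_s)$ and its analogue for $\psi$. The proof is therefore unchanged if $b(X_s)$ in \eqref{SDE} is replaced by a progressively measurable process $\beta_s$ with integrable paths, provided $\beta_s1_L(X_s)$ is bounded by a constant for each compact $L\subset I$.
\end{remark}

\section{Conclusions}

The theorem of \cite{HKY} follows from one application of It\^o's formula and the scaling of the heat kernel. A cutoff in the test function does the work of the stopping times, since the test function vanishes wherever the coefficients are uncontrolled. The $L^p$ bound of Step 1 takes the place of the H\"older continuity of the drift, which is why the restriction $\gamma<\alpha$ disappears.

\begin{thebibliography}{99}

\bibitem{BK}
D.~Ba\~nos and P.~Kr\"uhner,
H\"older continuous densities of solutions of SDEs with measurable and path dependent drift coefficients,
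Stochastic Process. Appl. 127 (2017), 1785--1799. arXiv:1604.08181.

\bibitem{BKR}
V.~I.~Bogachev, N.~V.~Krylov and M.~R\"ockner,
On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions,
Comm. Partial Differential Equations 26 (2001), 2037--2080.

\bibitem{E}
S.~Ellinger,
Regularity properties of densities of SDEs using the Fourier analytic approach,
arXiv:2504.21516 (2025).

\bibitem{FP}
N.~Fournier and J.~Printems,
Absolute continuity for some one-dimensional processes,
Bernoulli 16 (2010), 343--360.

\bibitem{HKY}
M.~Hayashi, A.~Kohatsu-Higa and G.~Y\^uki,
Local H\"older continuity property of the densities of solutions of SDEs with singular coefficients,
J. Theoret. Probab. 26 (2013), 1117--1134. arXiv:1206.1117.

\bibitem{M}
A.~Makhlouf,
Representation and Gaussian bounds for the density of Brownian motion with random drift,
Commun. Stoch. Anal. 10 (2016), 151--162.

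\bibitem{R}
M.~Romito,
A simple method for the existence of a density for stochastic evolutions with rough coefficients,
Electron. J. Probab. 23 (2018), paper no.~113. arXiv:1707.05042.

\bibitem{TT}
D.~Taguchi and A.~Tanaka,
Probability density function of SDEs with unbounded and path-dependent drift coefficient,
Stochastic Process. Appl. 130 (2020), 5243--5289. arXiv:1811.07101.

\end{thebibliography}
\end{document}
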